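\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{BBchar}{The Bj\"orn--Bj\"orn characterization}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\uP}{\overline{H}}
\newcommand{\lP}{\underline{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\art}[6]{\textsc{#1}, #2, \emph{#3} \textbf{#4} (#5), #6.}
\newcommand{\artprep}[3]{\textsc{#1}, #2, \emph{Preprint}, 2026, \texttt{arXiv:#3}.}
\DeclareMathOperator{\Div}{div}

\begin{document}

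\title{A short proof of the regularity criterion\\
for soda can domains for the heat equation\\
and $p$-parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small\textbf{Abstract}.
We give a short proof that the origin is a regular boundary point of
\[
\Theta_{l,\theta}=\{(x,t)\in\R^{n+1}:0<-t<\theta|x|^l<\theta\},
\quad l,\theta>0,
\]
for the equation $\partial_tu-\Delta_pu=0$ if and only if
$p\ge n$, $l>p$ or $l=p\ge 2n/(n+1)$.
Bj\"orn and Bj\"orn proved this for $p<2n/(n+1)$ and for $p=2$,
and Avelin and Parviainen completed the classification.
Our proof needs no capacities, Wiener criterion or barrier families.
It reduces regularity to finding subsolutions with a fixed positive value at
the origin. In the critical cases, these are Aubin--Talenti functions with a
time-dependent parameter.
The same reduction gives integral tests for the heat equation in soda cans
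of general shape.

\medskip
\noindent\emph{Key words and phrases}:
Aubin--Talenti function, boundary regularity, heat equation,
Perron method, $p$-parabolic equation, soda can domain.}

\section{Regular and irregular soda cans}

Earlier this year, Bj\"orn--Bj\"orn~\cite{BB} obtained the following result
for the $p$-parabolic equation
\begin{equation}\label{eq-para}
\partial_tu-\Delta_pu:=\partial_tu-\Div(|\nabla u|^{p-2}\nabla u)=0,
\quad 1<p<\infty,
\end{equation}
in the \emph{soda cans}
\[
\Theta_{l,\theta}=\{(x,t)\in\R^n\times\R:0<-t<\theta|x|^l<\theta\},
\quad l,\theta>0.
\]

\begin{BBchar}
Let $n\ge2$. For $p<2n/(n+1)$, the origin is regular for $\Theta_{l,\theta}$
exactly when $l>p$. For $p=2$, it is regular exactly when $n=2$ or $l\ge2$.
\end{BBchar}

Regularity means that Perron solutions with continuous boundary data
tend to the prescribed value at the point, see Definition~\ref{def-reg}.

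For the heat equation, the proof in~\cite{BB} combines estimates for the
thermal capacity of cylinders with the Wiener criterion of
Lanconelli~\cite{Lanc} and Evans--Gariepy~\cite{EvGa}.
For $p\ne2$, regularity is deduced from the barrier family characterization in
Bj\"orn--Bj\"orn--Gianazza--Parviainen~\cite[Theorem~3.3]{BBGP}.
The range $l>p>2$ had been treated in~\cite[Proposition~4.2]{BBGP}, and
$l\ge p=2$ is covered by the tusk condition of Effros--Kazdan~\cite{EfKaz}.
The cases left open in~\cite{BB} were settled by
Avelin--Parviainen~\cite[Theorem~1.1]{AP1}, with the following outcome.

\begin{thm}\label{thm-main}
Let $n\ge1$, $1<p<\infty$ and $l,\theta>0$.
Then $(0,0)$ is regular with respect to $\Theta_{l,\theta}$ if and only if
\[
p\ge n,\qquad l>p\qquad\text{or}\qquad l=p\ge p_*:=\frac{2n}{n+1}.
\]
\end{thm}

The new regular cases in~\cite{AP1} are handled by four different barrier
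families. Three of them involve logarithmic factors, and the one for $l=p=p_*$
also involves iterated logarithms. The heat equation is quoted from~\cite{BB}.
In a second paper, Avelin--Parviainen~\cite{AP2} proved a Wiener criterion
for $p_*<p\ne2$ and used it to recover the classification for $2<p<n$.

In this paper we prove all of Theorem~\ref{thm-main} directly, from
the comparison principle and the pasting lemma.
The simplification is in the regularity part.
A barrier has to tend to zero at the origin, and so it must describe the
behaviour of solutions at all small scales at once.
Lemma~\ref{lem-reg} asks only for a fixed gain in a single step.
With this weaker requirement, all the critical cases follow from one
short calculation (Lemma~\ref{lem-bubble}), which does not distinguish between
$p<2$, $p=2$ and $p>2$, and in which $p_*$ appears as the value of $p$
where an exponent changes sign.
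For irregularity we use the comparison functions from~\cite{BB}
and~\cite{AP1}, which also work for $p=2$.
Table~\ref{table} shows where each case is treated.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $p<p_*$ & $p_*\le p<n$ & $p=n$ & $p>n$\\ \hline\hline
$l>p$ & reg (1) & reg (1) & reg (1) & reg (1)\\ \hline
$l=p$ & irreg (5) & reg (3) & reg (4) & reg (2)\\ \hline
$l<p$ & irreg (6) & irreg (6) & reg (4) & reg (2)\\ \hline
\end{tabular}
\caption{Theorem~\ref{thm-main}, with the case numbers from
Section~\ref{sect-pf}.}
\label{table}
\end{table}

For $p=2$ and $n\ge3$, Bj\"orn--Bj\"orn~\cite[Proposition~5.2]{BB} also
treated soda cans which are not of power type. Lemma~\ref{lem-reg} gives a short
proof of this result too. The proof includes $n=2$, which was asked about
in~\cite[Open problem~1.11(b)]{BB}.

\begin{prop}\label{prop-heat}
Let $p=2\le n$, and let $\rho:(0,1]\to(0,\infty)$ be nondecreasing and
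right-continuous, with $\rho(0+)=0$. Then $(0,0)$ is regular with respect to
\[
\Phi_\rho=\{(x,t)\in\R^n\times(-1,0):(-t)^{1/2}\rho(-t)<|x|<\rho(1)\}
\]
if and only if
\begin{equation}\label{eq-test}
\int_0^1\rho(\tau)^{n-2}\,\frac{d\tau}{\tau}=\infty\quad(n\ge3),
\qquad
\int_0^1\frac{d\tau}{\tau\log(2+1/\rho(\tau))}=\infty\quad(n=2).
\end{equation}
\end{prop}

Right-continuity just means that $\Phi_\rho$ is open.
The conditions~\eqref{eq-test} are the classical tests of
Dvoretzky--Erd\H{o}s~\cite{DE} and Spitzer~\cite{Spitzer} for the rate of
escape of Brownian motion, and Proposition~\ref{prop-heat} is their analytic form.
We do not discuss the results in~\cite{BB} and~\cite{AP1} on
small boundary data and single barriers.

Section~\ref{sect-prelim} lists the background facts, and
Section~\ref{sect-reg} contains one lemma for regularity and one for irregularity.
Theorem~\ref{thm-main} is proved in Section~\ref{sect-pf}.
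Section~\ref{sect-heat}, which is not needed for Theorem~\ref{thm-main},
contains the proof of Proposition~\ref{prop-heat}.

\section{Preliminaries}\label{sect-prelim}

\emph{Throughout, $\Theta$ is a nonempty bounded open subset of\/
$\R^n\times(-\infty,0)$, and $q=p/(p-1)$.}

\medskip

We use the definitions from~\cite{BBGP}.
A continuous weak solution of~\eqref{eq-para} is called \emph{$p$-parabolic}.
A function $u:\Theta\to(-\infty,\infty]$ is \emph{$p$-superparabolic} if it is
lower semicontinuous, is finite on a dense set, and has the following property
for each space-time box $Q\Subset\Theta$: if $h\in C(\overline Q)$ is
$p$-parabolic in $Q$ and $h\le u$ on the parabolic boundary of $Q$, then
$h\le u$ in $Q$.

\begin{definition}\label{def-reg}
For $f\in C(\bdy\Theta)$, let $\UU_f$ consist of the $p$-superparabolic
functions $u$ in $\Theta$ with $\liminf_{\Theta\ni\zeta\to\xi}u(\zeta)\ge f(\xi)$
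at every $\xi\in\bdy\Theta$. The \emph{upper} and \emph{lower Perron solutions} are
\[
\uP f=\inf_{u\in\UU_f}u\quad\text{and}\quad\lP f=-\uP(-f).
\]
A point $\xi_0\in\bdy\Theta$ is \emph{regular} if $\uP f(\xi)\to f(\xi_0)$ as
$\Theta\ni\xi\to\xi_0$, for every $f\in C(\bdy\Theta)$.
\end{definition}

The following three standard facts are all that we need from the literature.
\begin{itemize}
\item[(A)] Continuous weak supersolutions are $p$-superparabolic. This is the
comparison principle in Kilpel\"ainen--Lindqvist~\cite[Lemma~3.1]{KiLi} and
Korte--Kuusi--Parviainen~\cite[Lemma~3.5]{KKP}.
\item[(B)] $\lP f\le\uP f$, by the comparison principle
\cite[Theorem~2.4]{BBGP}.
\item[(C)] (Pasting lemma, \cite[Lemma~2.9]{BBGP})
Let $u_1$ be $p$-superparabolic in $\Theta$ and $u_2$ be $p$-superparabolic in an
open set $G\subset\Theta$. The function which equals $\min\{u_1,u_2\}$ in $G$ and $u_1$ in
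$\Theta\setminus G$ is $p$-superparabolic, provided that it is lower semicontinuous.
\end{itemize}

We call $u$ a \emph{pointwise supersolution} if $u$, $\nabla u$ and the spatial
derivatives of $|\nabla u|^{p-2}\nabla u$ are continuous, $u$ is locally
absolutely continuous in $t$ with $\partial_tu\in L^1_{\rm loc}$, and
$\partial_tu-\Delta_pu\ge0$ a.e. In this case $-u$ is a \emph{pointwise subsolution}.
Integration by parts and (A) show that pointwise supersolutions are
$p$-superparabolic.

\section{Boundary regularity}\label{sect-reg}

For $\de>0$, put
\[
\Theta^\de=\{(x,t)\in\Theta:|x|<\de\}
\quad\text{and}\quad
K_\de=\{(x,t)\in\overline\Theta:|x|\le\de\}.
\]
The closures of $\Theta_{l,\theta}$ and $\Phi_\rho$ meet the axis $\{x=0\}$
only at the origin. For any $\Theta$ with this property, the compact sets $K_\de$
shrink to $\{(0,0)\}$ as $\de\to0$.

\begin{lem}\label{lem-reg}
Assume that $\overline\Theta\cap\{x=0\}=\{(0,0)\}$, and that for every $L>0$
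there is $\eta>0$ with the following property. For all sufficiently small $\de>0$,
there is $v\in C(K_\de)$ which is a pointwise subsolution in $\Theta^\de$
and satisfies
\begin{equation}\label{eq-v}
v\le L,\qquad v\le0\text{ when }|x|=\de
\qquad\text{and}\qquad v(0,0)\ge\eta.
\end{equation}
Then $(0,0)$ is regular with respect to $\Theta$.
\end{lem}

Note that $\eta$ may depend on $L$, but not on $\de$.
Repeating a fixed gain is an old idea, familiar from growth lemmas and from
Bishop's $\frac14$--$\frac34$ criterion for peak points~\cite{Bishop}.
A quantitative version, with variable gains, underlies the sufficiency proof
in~\cite{AP2}. Here an infimum replaces the iteration.

\begin{proof}
Let $f\in C(\bdy\Theta)$. After subtracting a constant, we have $f(0,0)=0$. Put
\[
m=\inf_{u\in\UU_f}\ \limsup_{\Theta\ni\xi\to(0,0)}u(\xi),
\]
so that $0\le m\le\max f$. Suppose that $m>0$.
Let $\eta$ correspond to $L=\frac12m$ and let $M=m+\frac12\eta$.
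We can then find $u\in\UU_f$ and a small $\de$ such that
\[
u<M\text{ in }\Theta\cap K_\de
\quad\text{and}\quad
f\le\tfrac12m\text{ on }\bdy\Theta\cap K_\de.
\]
With $v$ as in~\eqref{eq-v}, define
\[
w=\begin{cases}
\min\{u,M-v\}&\text{in }\Theta\cap\{|x|\le\de\},\\
u&\text{in }\Theta\cap\{|x|\ge\de\}.
\end{cases}
\]
The two formulas agree when $|x|=\de$, since $M-v\ge M>u$ there.
Hence $w$ is lower semicontinuous, and it is $p$-superparabolic by~(C).
Moreover, $w\ge\min\{u,\frac12m\}$ in $\Theta$, and $w=u$ when $|x|>\de$.
As $f\le\frac12m$ on $\bdy\Theta\cap K_\de$, it follows that $w\in\UU_f$. But
\[
\limsup_{\Theta\ni\xi\to(0,0)}w(\xi)\le M-v(0,0)\le m-\tfrac12\eta,
\]
contradicting the definition of $m$.

Thus $m=0$, and so $\limsup\uP f\le0$ at the origin.
The same argument for $-f$ gives $\liminf\lP f\ge0$, and (B) completes the proof.
\end{proof}

For irregularity, we use the well-known fact that the boundary values at the
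last time can be ignored.

\begin{lem}\label{lem-top}
Let $f\in C(\bdy\Theta)$, and let $u$ be a pointwise supersolution in $\Theta$
which is bounded from below. If $\liminf_{\Theta\ni\zeta\to\xi}u(\zeta)\ge f(\xi)$ for all
$\xi\in\bdy\Theta\cap\{t<0\}$, then $\uP f\le u$.
\end{lem}

\begin{proof}
For $\eps>0$, the function $u+\eps/(-t)$ is a pointwise supersolution which
tends to $\infty$ as $t\to0-$. It therefore belongs to $\UU_f$. Let $\eps\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sect-pf}

For $p<n$, the functions $(a+|x|^q)^{1-n/p}$, $a>0$, are the extremals in the
Sobolev inequality found by Aubin~\cite{Aubin} and Talenti~\cite{Talenti}.
We let $a$ depend on time. This gives functions of the same algebraic type as
the Barenblatt solutions and the comparison functions used to spread positivity
in DiBenedetto~\cite{DiBen}.

\begin{lem}\label{lem-bubble}
Let $a(t)\ge0$ be locally absolutely continuous, let $c>0$ and put
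\[
v=E(s),\quad\text{where } s=a(t)+|x|^q\text{ and }E'(s)=-cs^{-n/p}.
\]
Then $v$ is a pointwise subsolution in every open subset of\/ $\{x\ne0\}$ in which
\begin{equation}\label{eq-cond}
a'\ge nq^{p-1}c^{p-2}as^{-\mu}\quad\text{a.e.},
\qquad\text{where }\mu=n+1-\frac{2n}{p}.
\end{equation}
\end{lem}

Observe that $\mu\ge0$ if and only if $p\ge p_*$.

\begin{proof}
Since $(q-1)(p-1)=1$, we have
$|\nabla v|^{p-2}\nabla v=-(cq)^{p-1}s^{-n/q}x$. Thus
\[
\Delta_pv=-n(cq)^{p-1}s^{-n/q-1}(s-|x|^q)=-n(cq)^{p-1}as^{-n/p-\mu},
\]
while $\partial_tv=-ca's^{-n/p}$.
So \eqref{eq-cond} says that $\partial_tv\le\Delta_pv$.
\end{proof}

\begin{proof}[Proof of regularity in Theorem~\ref{thm-main}]
We apply Lemma~\ref{lem-reg} with $\Theta=\Theta_{l,\theta}$.
Let $L>0$ and $0<\de<1$.

\medskip
\emph{Case} 1. $l>p$.
As in~\cite[Proposition~4.2]{BBGP}, we use that $\Delta_p|x|^q=nq^{p-1}$.
It shows that
\[
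v=L\biggl(1-\frac{|x|^q}{\de^q}\biggr)-\frac{n(Lq)^{p-1}}{\de^p}(t+\theta\de^l)
\]
solves~\eqref{eq-para}. We have $t+\theta\de^l\ge0$ in $K_\de$, and
$v(0,0)=L-n(Lq)^{p-1}\theta\de^{l-p}$.
Hence \eqref{eq-v} holds with $\eta=\frac12L$ when $\de$ is small.

\medskip
\emph{Case} 2. $p>n$.
Take $v=L(1-(|x|/\de)^{(p-n)/(p-1)})$ and $\eta=L$.
Lemma~\ref{lem-bubble} applies with $a\equiv0$.

\medskip
\emph{Case} 3. $p_*\le l=p<n$.
Let $c=L(n-p)/p$ and $\ka=nq^{p-1}c^{p-2}$, and put
\[
a(t)=e^{\ka(t+\theta)},\quad
\eta=\tfrac12La(0)^{1-n/p}
\quad\text{and}\quad
v_0=Ls^{1-n/p}-\eta.
\]
At each point of the unbounded set $P=\{(x,t):0\le-t\le\theta|x|^p\}$, we have
$|x|\ge1$ or $t\ge-\theta$, and hence $s\ge1$.
Thus $v_0\le L$ in $P$. Since $a'=\ka a$ and $\mu\ge0$, condition~\eqref{eq-cond}
also holds in $P$.
Moreover, $v_0(0,0)=\eta$, and $v_0\le0$ for $|x|\ge R$ if $R$ is large enough.
Both $P$ and the equation are invariant under
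$(x,t)\mapsto(\lambda x,\lambda^pt)$, $\lambda>0$. We can therefore take
\[
v(x,t)=v_0(\lambda x,\lambda^pt)\quad\text{with }\lambda=R/\de.
\]

\emph{Case} 4. $p=n$.
Here $n\ge2$ and $\mu=n-1$. For a small $T>0$, let
\[
a(t)=\bigl(\ka(t+2T)_+\bigr)^{1/(n-1)},\quad\text{where }\ka=n(n-1)q^{n-1}.
\]
Considering $t\ge-T$ and $t<-T$ separately, we see that
\[
s\ge s_0:=\min\{(\ka T)^{1/(n-1)},(T/\theta)^{q/l}\}\quad\text{in }\overline\Theta.
\]
Put
\[
v=c\log\frac{\de^q}{s},\quad\text{where }c=\frac{L}{\log(\de^q/s_0)}.
\]
For small $T$ we have $0<c\le1$, and the first two conditions in~\eqref{eq-v} hold.
Condition~\eqref{eq-cond} is trivial for $t<-2T$, where $a=0$.
For $t>-2T$, it follows from $a'=nq^{n-1}a^{2-n}$, $s\ge a$ and $c\le1$.
Finally, since $q=n/(n-1)$,
\[
v(0,0)=L\frac{\log(\de^q/a(0))}{\log(\de^q/s_0)}
\to L\min\{1,l/n\},\quad\text{as }T\to0.
\]
The limit is independent of $\de$, so we can take $\eta=\frac12L\min\{1,l/n\}$.
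\end{proof}

The comparison functions in Cases~5 and~6 below are taken from
\cite[proof of Proposition~1.4]{BB} and \cite[Section~3.1]{AP1}, respectively.

\begin{proof}[Proof of irregularity in Theorem~\ref{thm-main}]
In the remaining cases, $p<n$. Let
\[
r=\Bigl(\frac{-t}{\theta}\Bigr)^{1/l}
\quad\text{and}\quad
h=\Bigl(\frac{r}{|x|}\Bigr)^\ga,
\quad\text{where }0<\ga<\frac{n-p}{p-1}.
\]
Then $(-t)\partial_th=-\ga h/l$ and
$|\nabla h|^{p-2}\nabla h=-\ga^{p-1}h^{p-1}|x|^{-p}x$, so that
\[
-\Delta_ph=kh^{p-1}|x|^{-p},
\quad\text{with }k=\ga^{p-1}(n-p-\ga(p-1))>0.
\]
Since $(-t)|x|^{-p}=\theta r^{l-p}h^{p/\ga}$, we get for $A>0$ and $\nu=p-2+p/\ga$ that
\begin{equation}\label{eq-h}
(-t)\bigl(\partial_t(Ah)-\Delta_p(Ah)\bigr)
=Ah\Bigl(k\theta A^{p-2}r^{l-p}h^\nu-\frac{\ga}{l}\Bigr).
\end{equation}
We claim that
\[
u=Ah-C(-t)^\sigma
\]
is a pointwise supersolution in $\Theta_{l,\theta}$ for suitable
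$\ga,A,\sigma>0$ and $C\ge0$.

\medskip
\emph{Case} 5. $l=p<p_*$.
Then $p<2$, and $\ga=p/(2-p)$ is admissible precisely because $p<p_*$.
This choice gives $\nu=0$, so \eqref{eq-h} is nonnegative for small $A$.
Take $C=0$ and $\sigma=1$.

\medskip
\emph{Case} 6. $l<p$.
Take $A=1$, choose $\ga$ so small that $\nu>0$, and let $\sigma=(p-l)/(l\nu)$.
The right-hand side of~\eqref{eq-h} is at least $-\ga h/l$, and it is negative only
where $h^\nu<\ga r^{p-l}/(k\theta l)$, that is, where $h$ is less than a fixed multiple
of $(-t)^\sigma$. It is therefore everywhere at least $-C\sigma(-t)^\sigma$,
for some $C>0$. This is exactly compensated by the term $-C(-t)^\sigma$ in $u$.

\medskip
In both cases, let $f=A(1-|x|)-C(-t)^\sigma$.
At a boundary point with $t<0$, we have $h=1$ or $|x|=1$, and hence $u\ge f$.
Lemma~\ref{lem-top} gives $\uP f\le u$.
Since $u(x,t)\to0$ as $t\to0-$ for each fixed $x$ with $0<|x|<1$, we conclude that
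\[
\liminf_{\Theta_{l,\theta}\ni\xi\to(0,0)}\uP f(\xi)\le0<A=f(0,0).\qedhere
\]
\end{proof}

\begin{remark}
Proposition~1.5(a) in~\cite{BB} also states that for $p=n=2$ the origin is
irregular for the punctured cylinder $\{0<|x|<R\}\times(-1,0)$.
As in~\cite{BB}, this is seen by considering $f=1+t-|x|/R$.
Lemma~\ref{lem-top} gives $\uP f\le\eps\log(R/|x|)$ for every $\eps>0$, and thus
$\uP f\le0<f(0,0)$.
\end{remark}

\section{The heat equation and Proposition~\ref{prop-heat}}\label{sect-heat}

When $p=2$, we can produce the functions needed in Lemmas~\ref{lem-reg}
and~\ref{lem-top} by placing heat sources on the axis $\{x=0\}$.
The estimates are analytic counterparts of the usual hitting estimates
for Brownian motion. Let
\[
\Gamma(\varrho,y)=(4\pi y)^{-n/2}e^{-\varrho^2/4y}\quad\text{for }y>0,
\]
and $\Gamma(\varrho,y)=0$ for $y\le0$.
Then $\Gamma$ is nonincreasing in $\varrho\ge0$, and $\Gamma(|x|,t)$ is a smooth
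solution of the heat equation in $\R^{n+1}\setminus\{(0,0)\}$.

\begin{proof}[Proof of Proposition~\ref{prop-heat}]
Let $r(\tau)=\tau^{1/2}\rho(\tau)$, and define $g$ on $(0,1]$ by
\begin{equation}\label{eq-g}
\frac{1}{g(\tau)}=\int_0^\tau\Gamma(r(\tau),y)\,dy
=\tau^{1-n/2}\int_0^1\Gamma(\rho(\tau),y)\,dy.
\end{equation}
The last expression shows that $g$ is nondecreasing. As $\varrho\to0$, the integral
\[
\int_0^1\Gamma(\varrho,y)\,dy=\varrho^{2-n}\int_0^{1/\varrho^2}\Gamma(1,y)\,dy
\]
is comparable to $\varrho^{2-n}$ if $n\ge3$, and to $\log(1/\varrho)$ if $n=2$.
Thus \eqref{eq-test} is equivalent to
\begin{equation}\label{eq-div}
\int_0^1g(\tau)\Gamma(0,\tau)\,d\tau=\infty.
\end{equation}

Assume first that \eqref{eq-div} holds, and let $L,\de>0$. Put
\[
V(x,t)=\int_S^Tg(\tau/2)\Gamma(|x|,t+\tau)\,d\tau,\quad 0<S<T<1.
\]
Since $g$ and $\Gamma(\de,\cdot\,)$ are bounded, we can choose $T$ so small that
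$V\le\frac12$ when $|x|=\de$, for every $S$.
By~\eqref{eq-div}, we can then choose $S$ so that $V(0,0)=1$.
The function $V$ solves the heat equation outside $\{0\}\times[-T,-S]$,
and in particular near $\overline\Phi_\rho$.

Let $(x,-\sigma)\in\Phi_\rho$, so that $|x|>r(\sigma)$.
By~\eqref{eq-g} and monotonicity, the values $\tau\le2\sigma$ contribute at most
\[
g(\sigma)\int_0^\sigma\Gamma(r(\sigma),y)\,dy=1
\]
to $V(x,-\sigma)$. For $\tau>2\sigma$, we have
$\Gamma(|x|,\tau-\sigma)\le2^{n/2}\Gamma(0,\tau)$, so these values contribute at most
$2^{n/2}V(0,0)$. Hence $V\le N:=1+2^{n/2}$ in $\overline\Phi_\rho$.
Lemma~\ref{lem-reg}, with $v=L(V-\frac12)/N$ and $\eta=L/(2N)$, shows that the
origin is regular.

Conversely, assume that \eqref{eq-div} fails. Choose $0<T<\frac12$ so small that
\[
u(x,t)=\int_0^{2T}g(\tau)\Gamma(|x|,t+\tau)\,d\tau
\]
satisfies $u(0,0)\le\frac12$.
Then $u\ge0$ solves the heat equation for $x\ne0$, and $u(x,0)\le\frac12$ for all $x$.
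Let $f=1-|x|/r(T)$. If $(x,-\sigma)\in\bdy\Phi_\rho$, $\sigma>0$ and $f(x,-\sigma)>0$,
then $\sigma\le T$ and $0<|x|\le r(\sigma)$. Integrating only over
$\sigma<\tau<2\sigma$, we get
\[
u(x,-\sigma)\ge g(\sigma)\int_0^\sigma\Gamma(r(\sigma),y)\,dy=1\ge f(x,-\sigma).
\]
Thus $u\ge f$ on $\bdy\Phi_\rho\cap\{t<0\}$, and $\uP f\le u$ by Lemma~\ref{lem-top}.
Letting first $t\to0-$ and then $x\to0$ gives
\[
\liminf_{\Phi_\rho\ni\xi\to(0,0)}\uP f(\xi)\le\tfrac12<f(0,0),
\]
so the origin is irregular.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB}
\artprep{Bj\"orn, A. \textup{and} Bj\"orn, J.}
{Barriers, Barenblatt solutions and regularity of soda can domains for the heat
equation and nonlinear $p$-parabolic equations}{2604.27516}
\end{thebibliography}

\end{document}
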